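\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Id\`eles via a formal translation]{Two-dimensional id\`eles via a formal translation}
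\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling showed that on a smooth surface over a field the id\`eles with
coefficients in a big cycle module form a flasque resolution of the associated
Zariski sheaf. We give a short proof of this theorem, explicit comparison maps
included. In place of the Gersten property for complete regular local rings we
use one explicit norm, obtained by translating a branch of a curve along a
transcendental arc. The argument is the same for all base fields.
\end{abstract}

\maketitle

\section{Motivation}\label{sec:motivation}

Let $X$ be a smooth integral curve with function field $K$. Taking valuations
sends an id\`ele to a divisor. This map is onto, and its kernel consists of the
integral id\`eles. That is the whole proof of the classical formula
\[
\Big(\prod\nolimits_{x}^{\prime}\Kh_x^{\times}\Big)\Big/
\Big(K^{\times}\cdot\prod\nolimits_{x}\Oh_x^{\times}\Big)\cong\Pic X .
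\]
Now let $X$ be a surface, and replace the multiplicative group by a cycle module,
such as Milnor $K$-theory or Galois cohomology. The id\`eles become a complex
$\I_{\mathcal M}^{\bullet}$ with three terms, and the divisors become Rost's cycle
complex. One would like to argue as before: take boundaries, check surjectivity,
and inspect the kernel. We carry this out and obtain a short proof of the main
result of \cite{Br}:

\begin{theorem}[Main Theorem; Braunling]\label{thm:intro}
Let $k$ be any field, $X/k$ a smooth integral surface, and $M_\ast$ a big cycle
module with Zariski sheaf $\mathcal M_\ast$. Then
\[
0\longrightarrow\mathcal M_\ast\longrightarrow\I_{\mathcal M}^0\longrightarrow
\I_{\mathcal M}^1\longrightarrow\I_{\mathcal M}^2\longrightarrow0
\]
is a flasque resolution. Iterated boundary maps identify the cohomology of
$\I_{\mathcal M}^{\bullet}(X)$ with that of the cycle complex of $X$.
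\end{theorem}

The formulas are in Theorem \ref{thm:main}. Only one step needs an idea. At a
closed point $x$ we are given elements $a_\fp$ on finitely many formal branches
$\fp$ of curves, with total boundary zero at $x$. We must find
$g\in M_\ast(\Frac\Oh_x)$ having exactly these boundaries. We write it down:
\begin{equation}\label{eq:intro}
g=\sum\nolimits_{\fp}\cor\big(\{t\}\cdot a_\fp\big).
\end{equation}
Here each branch is translated, in \'etale coordinates, by the vector
$(t,\varphi(t))$, where $\varphi$ is a transcendental power series. The moving
branch sweeps out a cover of $\Spec\Oh_x$, and $\cor$ is the norm of this cover.
The cover is finite because an algebraic curve cannot contain a transcendental
arc. See \S\ref{sec:translation}.\medskip

\noindent\textit{Comparison:} The proof in \cite{Br} rests on the Gersten property
for complete regular local rings. That is derived there from Cohen's structure
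theorem, Nagata's change of coordinates, Weierstra\ss\ preparation, and a chain
homotopy on a fibre product, using pullbacks and pushforwards of cycle complexes of
excellent schemes. Eq.~\ref{eq:intro} replaces all of this, and it is checked
directly from the axioms. We also need neither the tricomplex of \cite{Br} nor the
Gersten property of $\Oh_x\otimes K$, and the comparison formulas require no
separate diagram chase. We do not reprove the auxiliary theorem of \cite{Br} on
complete rings of arbitrary dimension, as it is no longer needed. Apart from
standard commutative algebra, we quote a single theorem, which \cite{Br} quotes as
well: Rost's acyclicity theorem for the \emph{uncompleted} local rings of
$X$.\medskip

\noindent\textit{History:} Ad\`eles on surfaces are due to Parshin \cite{Pa}, and
the general quasi-coherent theory to Beilinson \cite{Be} and Huber \cite{Hu}.
Osipov \cite[Thm.~3]{Os} treated a $K_2$-ad\`ele complex on a surface by comparing
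it directly with the Gersten complex, and our \S\ref{sec:ideles} follows this plan.
Gorchinskiy \cite{Go} proved such a comparison for uncompleted ad\`eles in every
dimension, over infinite perfect fields. The pattern behind eq.~\ref{eq:intro},
namely to pass to a finite cover on which the cycle is cut out by one equation and
then to push forward, is Quillen's \cite[\S7, Thms.~5.11, 5.13]{Qu}. It was adapted
to cycle modules in \cite[Prop.~6.4]{Ro} and \cite{Br}. Generic translation is a
classical device in moving lemmas, see for example \cite{Bl}. What we add is that
one formal translation, fixed in advance, supplies the cover for all branches at
once.

\section{Cycle modules}\label{sec:cycle}

\subsection{The axioms in use}

Fix the base field $k$. All fields are extensions of $k$ and all ring maps are
$k$-linear. A \emph{valuation} is discrete of rank one, trivial on $k$, and has an
excellent valuation ring. Every valuation below comes from a variety or from a
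complete Noetherian local ring, so excellence is automatic.

A \emph{big cycle module} \cite[\S2]{Br} is a cycle module in the sense of Rost
\cite[\S\S1--2]{Ro}, defined on all these fields and valuations. Thus each field
$F$ has a graded $K_\ast^M(F)$-module $M_\ast(F)$. There are restrictions
$\res_F^E$, norms $\cor_F^E$ for finite $E/F$, and boundary maps
$\partial_v\colon M_\ast(F)\to M_{\ast-1}(\kappa(v))$. An element killed by
$\partial_v$ is \emph{unramified} at $v$. We use the following rules, with Rost's
labels. In them $a\in M_\ast(F)$, $b\in M_\ast(E)$, and $v$, $w$ are valuations of
$F$, $E$ respectively.

\begin{description}
\item[R1a, R1b] Both $\res$ and $\cor$ are transitive.
\item[R1c] If $E/F$ is finite and $E'=E\otimes_FF'$ is a field, then
$\cor_{F'}^{E'}\res_E^{E'}=\res_F^{F'}\cor_F^E$.
\item[R2b] If $E/F$ is finite and $z\in F^\times$, then
$\cor_F^E(\{z\}\cdot b)=\{z\}\cdot\cor_F^Eb$.
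\item[R3a] If $w$ extends $v$ with ramification index $e$, then
$\partial_w\res_F^Ea=e\cdot\res_{\kappa(v)}^{\kappa(w)}\partial_va$.
\item[R3b] If $E/F$ is finite, then
$\partial_v\cor_F^Eb=\sum_{w\mid v}\cor_{\kappa(v)}^{\kappa(w)}\partial_wb$.
\item[R3c, R3d] If $w$ is trivial on $F$ and $\pi$ is any uniformizer of $w$, then
$\partial_w\res_F^Ea=0$ and
$\partial_w(\{\pi\}\cdot\res_F^Ea)=\res_F^{\kappa(w)}a$.
\item[R3e] If $z$ is a unit for $w$, then
$\partial_w(\{z\}\cdot b)=-\{\bar z\}\cdot\partial_wb$.
\end{description}

\begin{notation}
From now on we omit $\res$ from formulas. By \textbf{R3a}, a boundary is unchanged
when the field is completed at the valuation, so we use the same symbol before and
after completion.
\end{notation}

\subsection{The cycle complex}

Let $Z$ be an integral excellent $k$-scheme, and $Z^{(i)}$ its set of points of
codimension $i$. If $z'$ has codimension one in $\overline{\{z\}}$, put
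\begin{equation}\label{eq:boundary}
\partial_{z'}^{z}:=\sum\nolimits_v\cor_{\kappa(z')}^{\kappa(v)}\circ\,\partial_v ,
\end{equation}
where $v$ runs over the points above $z'$ in the normalization of
$\overline{\{z\}}$. The two remaining axioms, \textbf{FD} (an element has only
finitely many non-zero boundaries) and \textbf{C} ($\partial\circ\partial=0$), make
\[
C^i(Z,M_\ast):=\coprod\nolimits_{z\in Z^{(i)}}M_{\ast-i}(\kappa(z)),
\qquad\partial:=\sum\partial_{z'}^{z},
\]
a complex. We need it only for open subsets of our surface and for its local rings
and their completions. Write $[a]_z$ for the element $a$ placed in the summand $z$,
and $A^i(Z,M_\ast)$ for the cohomology. Put $M_\ast(Z):=A^0(Z,M_\ast)$, and
likewise for rings. The sheaf $\mathcal M_\ast$ is $U\mapsto M_\ast(U)$.

\begin{proposition}[{Rost \cite[Thm.~6.1]{Ro}}]\label{prop:rost}
If $\mathcal O$ is a local ring of a smooth $k$-variety, then
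$A^i(\Spec\mathcal O,M_\ast)=0$ for all $i>0$.
\end{proposition}

This statement involves only finitely generated fields and geometric valuations. On
those, a big cycle module is a cycle module in Rost's original sense, so his theorem
applies.

\section{Local components}\label{sec:local}

From here on $X/k$ is a smooth integral surface with function field $K$. The letter
$y$ denotes a point of codimension one (a \emph{curve}) and $x$ a closed point. Let
$\Oh_y$, $\Oh_x$ be the completed local rings and $\Kh_y$, $\Kh_x$ their fraction
fields.

\begin{definition}
A height one prime $\fp\subset\Oh_x$ contracts in $\mathcal O_x$ either to the ideal
of a curve $y$ or to zero. In the first case we call $\fp$ a \emph{branch} of $y$ at
$x$ and write $\fp\mid y$. In the second case $\fp$ is \emph{transcendental}. For a
branch, $\Oh_\fp$ is the completion of the discrete valuation ring $(\Oh_x)_\fp$,
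and $\Kh_\fp:=\Frac\Oh_\fp$.
\end{definition}

In \cite{Br} these rings are called $\Oh_{x,y_i'}$ and $\Kh_{x,y_i'}$. A branch
determines its $x$ and its $y$, and $\Kh_\fp$ contains both $\Kh_x$ and $\Kh_y$,
compatibly over $K$. The ring $\Oh_x\otimes K$ is the localization of $\Oh_x$ at
$\mathcal O_x\setminus\{0\}$. Hence $M_\ast(\Oh_x\otimes K)$ is, by definition, the
group of elements of $M_\ast(\Kh_x)$ unramified at all transcendental primes.

\begin{lemma}\label{lem:branches}
Let $y$ be a curve through $x$. It has finitely many branches $\fp$ at $x$, and for
$g\in M_\ast(\Kh_y)$ and $a\in M_\ast(\kappa(y))$ we have
\[
\partial_\fp g=\partial_yg\ \text{ in }M_{\ast-1}(\kappa(\fp)),
\qquad\qquad
\sum\nolimits_{\fp\mid y}\partial_x^{\fp}a=\partial_x^ya .
\]
\end{lemma}

\begin{proof}
The completion of a reduced excellent local ring is reduced, and its normalization
is the completion of the normalization \cite[7.8.3]{EGA}. Apply this to
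$\mathcal O_x/y$. The branches are the minimal primes of its completion
$\Oh_x/y\Oh_x$. Reducedness says that $\Kh_\fp/\Kh_y$ has ramification index one.
The second fact says that the normalizations of the rings $\Oh_x/\fp$ are the
completions of the valuation rings in eq.~\ref{eq:boundary} for $\partial^y_x$. Both
formulas now follow from \textbf{R3a}.
\end{proof}

Here is the local statement announced in \S\ref{sec:motivation}. It is proved in
\S\ref{sec:translation}.

\begin{proposition}\label{prop:key}
Fix $x$. For the branches $\fp$ at $x$ let $a_\fp\in M_{\ast-1}(\kappa(\fp))$ be
given, almost all zero, with $\sum_\fp\partial_x^\fp a_\fp=0$. Then there is
$g\in M_\ast(\Oh_x\otimes K)$ with $\partial_\fp g=a_\fp$ for all branches $\fp$ at
$x$.
\end{proposition}

\section{Id\`eles and their boundaries}\label{sec:ideles}

We recall the complex of \cite[\S4]{Br}, written out term by term. We abbreviate
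$\I_{\mathcal M}^i$ to $\I^i$.

\begin{definition}
For a non-empty open $U\subseteq X$, let $y$ and $x$ run over the curves and closed
points of $U$, and $\fp$ over all branches at all closed points of $U$. Put
\begin{align*}
\I^0(U)&:=M_\ast(K)\oplus\prod\nolimits_yM_\ast(\Oh_y)\oplus
\prod\nolimits_xM_\ast(\Oh_x),\\
\I^1(U)&:=\prod\nolimits_y^{\prime}M_\ast(\Kh_y)\oplus
\prod\nolimits_xM_\ast(\Oh_x\otimes K)\oplus\prod\nolimits_\fp M_\ast(\Oh_\fp),\\
\I^2(U)&:=\prod\nolimits_\fp^{\prime\prime\prime}M_\ast(\Kh_\fp).
\end{align*}
The product $\prod'$ consists of the families $(g_y)$ with $\partial_yg_y=0$ for
almost all $y$. The product $\prod'''$ consists of the families $h=(h_\fp)$ such that
\begin{enumerate}
\item[(a)] for each $x$, we have $\partial_\fp h_\fp=0$ for almost all $\fp$ at $x$;
\item[(b)] $\rho_x(h):=\sum_{\fp\text{ at }x}\partial_x^\fp\partial_\fp h_\fp$ is
zero for almost all $x$.
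\end{enumerate}
The map $\mathcal M_\ast\to\I^0$ is the diagonal, and the differentials are
\[
\delta(f,f_y,f_x):=(f-f_y,\ f-f_x,\ f_y-f_x),\qquad
\delta(g_y,g_x,g_\fp):=(g_y-g_x+g_\fp).
\]
In a component indexed by $\fp$, the letters $x$ and $y$ denote the point and the
curve of $\fp$.
\end{definition}

The finiteness conditions are local because $X$ is Noetherian, so the $\I^i$ are
sheaves. They are flasque, since a family can be extended by zero. The diagonal and
the first differential take values in the stated groups by \textbf{R3a},
\textbf{R3c} and \textbf{FD}, and visibly $\delta\circ\delta=0$. The second
differential is covered by the next lemma.

\begin{lemma}\label{lem:chain}
For $g=(g_y,g_x,g_\fp)\in\I^1(U)$ we have $\delta g\in\I^2(U)$, and
\begin{equation}\label{eq:chain}
\rho_x(\delta g)=\sum\nolimits_{y\text{ through }x}\partial_x^y\partial_yg_y .
\end{equation}
\end{lemma}

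\begin{proof}
Lemma \ref{lem:branches} gives
$\partial_\fp(\delta g)_\fp=\partial_yg_y-\partial_\fp g_x$, whence (a). Apply
$\partial_x^\fp$ and sum over the branches at $x$. By Lemma \ref{lem:branches} the
first terms add up to the right side of eq.~\ref{eq:chain}. The second terms add up
to zero by axiom \textbf{C} for $\Oh_x$, as $g_x$ is unramified at the transcendental
primes. Finally, eq.~\ref{eq:chain} and \textbf{FD} give (b).
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a smooth integral surface over any field $k$, and $M_\ast$ a big cycle
module.
\begin{enumerate}
\item The complex $\I^\bullet$ is a flasque resolution of $\mathcal M_\ast$.
\item For every non-empty open $U\subseteq X$, the maps
\[
\alpha^0(f,f_y,f_x):=f,\qquad
\alpha^1(g_y,g_x,g_\fp):=(\partial_yg_y)_y,\qquad
\alpha^2(h):=(\rho_x(h))_x
\]
induce isomorphisms $H^i(\I^\bullet(U))\to A^i(U,M_\ast)$.
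\end{enumerate}
\end{theorem}

\begin{proof}
We have $\partial_y(f-f_y)=\partial_yf$. Together with eq.~\ref{eq:chain}, this shows
that $\alpha\colon\I^\bullet(U)\to C^\bullet(U,M_\ast)$ is a morphism of complexes.

\textit{The morphism $\alpha$ is onto.} For $\alpha^0$ this is clear. By Prop.~\ref{prop:rost}
for $\mathcal O_y$, each $\partial_y\colon M_\ast(K)\to M_{\ast-1}(\kappa(y))$ is
onto, and hence so is $\alpha^1$. Using Prop.~\ref{prop:rost} for $\mathcal O_x$ as
well, write any $b\in M_{\ast-2}(\kappa(x))$ as a finite sum
$\sum_y\partial_x^y\partial_yg_y$ with $g_y\in M_\ast(K)$. Put $h_\fp:=g_y$ for the
branches of these curves at $x$, and $h_\fp:=0$ for all other branches. Then
$\alpha^2(h)=[b]_x$ by Lemma \ref{lem:branches}.

\textit{Its kernel is acyclic.} We go through the three degrees.
\begin{itemize}
\item On $\ker\alpha^0$ the differential is $(0,f_y,f_x)\mapsto(-f_y,-f_x,f_y-f_x)$,
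which is injective.
\item Let $g\in\ker\alpha^1$ with $\delta g=0$. Then $g_y\in M_\ast(\Oh_y)$, so
$g_x=g_y+g_\fp$ is unramified at every branch $\fp$ at $x$. It is unramified at the
transcendental primes by assumption. Hence $g_x\in M_\ast(\Oh_x)$, and
$g=\delta(0,-g_y,-g_x)$.
\item Let $h\in\ker\alpha^2$. For each $x$, Prop.~\ref{prop:key} gives
$g_x\in M_\ast(\Oh_x\otimes K)$ with $\partial_\fp g_x=\partial_\fp h_\fp$ for all
$\fp$ at $x$. Then $(0,-g_x,h_\fp-g_x)$ lies in $\ker\alpha^1$, and $\delta$ sends it
to $h$.
\end{itemize}
This proves (2). The morphism $\alpha$ commutes with shrinking $U$ and with the maps
from $\mathcal M_\ast$. So at any point $z\in X$ the stalk of $\I^\bullet$ is
quasi-isomorphic to $C^\bullet(\Spec\mathcal O_z,M_\ast)$. The latter resolves the
stalk of $\mathcal M_\ast$ by Prop.~\ref{prop:rost}. This proves (1).
\end{proof}

Since $\alpha$ is a morphism of flasque resolutions extending the identity of
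$\mathcal M_\ast$, the isomorphisms in (2) are the canonical ones.

\section{Appendix: Translating a branch}\label{sec:translation}

It remains to prove Prop.~\ref{prop:key}. Write $R:=\Oh_x$, with maximal ideal $\fm$
and residue field $\kappa$, a finite extension of $k$.

Choose $\varphi\in tk[[t]]$ such that $t,\varphi$ are algebraically independent over
$k$. Over the prime field $k_0$ such a series exists because $tk_0[[t]]$ is
uncountable. It also works over $k$, as one sees by expanding the coefficients of a
relation in a $k_0$-basis of $k$. Since $X$ is smooth, we can choose
$s_1,s_2\in\mathcal O_x$ defining an \'etale map from a neighbourhood of $x$ to
$\mathbf A_k^2$. They need not vanish at $x$. There is a local $k$-algebra map, the
\emph{translation},
\[
\tau\colon R\longrightarrow R[[t]],\qquad
\tau(s_1)=s_1+t,\quad\tau(s_2)=s_2+\varphi,\quad
\tau\equiv\mathrm{id}\pmod t .
\]
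Indeed, these formulas define $\tau$ on $k[s_1,s_2]$. The infinitesimal lifting
property of \'etale maps extends it uniquely to $\mathcal O_x$ modulo each $t^n$. The
limit $\mathcal O_x\to R[[t]]$ is local, so it extends to $R$ by continuity.

For a branch $\fp$ at $x$, let $D$ be the normalization of $R/\fp$. It is a complete
discrete valuation ring with fraction field $\kappa(\fp)$. Let $\pi$ be a
uniformizer, $\lambda:=D/\pi D$ the residue field, which is finite over $\kappa$, and
$\partial_D$ the boundary map. Thus
$\partial_x^\fp=\cor_\kappa^\lambda\circ\,\partial_D$. Applying $R\to D$ or
$R\to\kappa$ to the coefficients of $\tau$, we get maps
\[
\tau_\fp\colon R\longrightarrow S:=D[[t]],\qquad\qquad
\tau_x\colon R\longrightarrow\kappa[[t]] .
\]
The ring $S$ is regular local of dimension two, with maximal ideal $(\pi,t)$.

\begin{lemma}\label{lem:finite}
The map $\tau_\fp$ is finite and injective.
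\end{lemma}

\begin{proof}
Let $\fq\subset S$ be a prime containing $\tau_\fp(\fm)$. In the domain $S/\fq$ the
elements $s_1+t$ and $s_2+\varphi$ lie in the image of $R/\fm$, so they are algebraic
over $k$. The elements $s_1,s_2$ are algebraically dependent over $k$ already in $D$,
because there they lie in the function field of the curve of $\fp$. So these four
elements generate a subring of $S/\fq$ of transcendence degree at most one, and
$Q(t,\varphi)\in\fq$ for some non-zero polynomial $Q$ over $k$. By the choice of
$\varphi$, the series $Q(t,\varphi)\in k[[t]]$ is non-zero, so it is a unit times a
power of $t$. Hence $t\in\fq$. Now $\fq/tS$ is a prime of $D$ containing the non-zero
image of $\fm$, and so $\fq=(\pi,t)$.

Thus $S/\tau_\fp(\fm)S$ is Artinian with residue field $\lambda$, and therefore of
finite dimension over $\kappa$. Over a complete local ring $(R,\fm)$, an
$\fm$-adically separated module which is finitely generated modulo $\fm$ is finitely
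generated \cite[Thm.~8.4]{Ma}. So $\tau_\fp$ is finite. It is injective because $R$ is
a domain and $\dim R=\dim S$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:key}]
Fix a branch $\fp$. By Lemma \ref{lem:finite}, the map $\tau_\fp$ makes $E:=\Frac S$
a finite extension of $\Kh_x$. The field $E$ also contains $\kappa(\fp)=\Frac D$,
through the constant series. For $a\in M_{\ast-1}(\kappa(\fp))$ define
\[
H_\fp(a):=\cor_{\Kh_x}^{E}\big(\{t\}\cdot a\big)\in M_\ast(\Kh_x).
\]
As $S$ is normal and finite over $R$, the valuations of $E$ extending a height one
prime of $R$ are given by the height one primes of $S$ above it. So by \textbf{R3b}
we find the boundaries of $H_\fp(a)$ on $\Spec R$ by computing those of
$\{t\}\cdot a$ on $\Spec S$ and taking norms. There are three cases.

\begin{enumerate}
\item \textit{The prime $tS$.} The boundary is $a$, by \textbf{R3d}. Since
$\tau\equiv\mathrm{id}\pmod t$, this prime lies over $\fp$, and the map of residue
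fields is the identity of $\kappa(\fp)$. The contribution is $[a]_\fp$.

\item \textit{The prime $\pi S$.} Its residue field is $\lambda((t))$, and the
boundary is $-\{t\}\cdot\partial_Da$, by \textbf{R3e} and \textbf{R3a}. Modulo $\pi$,
the map $\tau_\fp$ is $\tau_x$ followed by $\kappa[[t]]\subseteq\lambda[[t]]$. So
$\pi S$ lies over $\fc:=\ker\tau_x$. As $\lambda[[t]]$ is finite over $R/\fc$, the
prime $\fc$ has height one, and $\kappa(\fc)\subseteq\kappa((t))\subseteq\lambda((t))$
are finite extensions. We have $\lambda((t))=\lambda\otimes_\kappa\kappa((t))$, so
\textbf{R2b} and \textbf{R1c} give
\[
\cor_{\kappa((t))}^{\lambda((t))}\big(\{t\}\cdot\partial_Da\big)
=\{t\}\cdot\cor_\kappa^\lambda\partial_Da=\{t\}\cdot\partial_x^\fp a .
\]
The contribution is therefore $-[\theta(\partial_x^\fp a)]_\fc$, where
$\theta(b):=\cor_{\kappa(\fc)}^{\kappa((t))}(\{t\}\cdot b)$.

\item \textit{Any other height one prime.} It contains neither $t$ nor $\pi$. So $t$
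is a unit for its valuation, and this valuation is trivial on $\kappa(\fp)$. The
boundary is zero, by \textbf{R3e} and \textbf{R3c}.
\end{enumerate}
Altogether,
\begin{equation}\label{eq:homotopy}
\partial H_\fp(a)=[a]_\fp-[\theta(\partial_x^\fp a)]_\fc
\qquad\text{in }C^1(\Spec R,M_\ast).
\end{equation}
The prime $\fc$ and the homomorphism $\theta$ are defined by $\tau_x$ alone, so they
are the same for all branches. Put $g:=\sum_\fp H_\fp(a_\fp)$. Since
$\sum_\fp\partial_x^\fp a_\fp=0$, the terms at $\fc$ cancel and
$\partial g=\sum_\fp[a_\fp]_\fp$. Thus $g$ has the prescribed boundaries at the
branches and is unramified at all transcendental primes.
\end{proof}

\begin{example}
Let $x$ be the origin of $\mathbf A_k^2$, let $\fp=(s_1)$, and take $a=\{s_2\}$ in
Milnor $K$-theory. Then $\tau_\fp$ is an isomorphism and
$H_\fp(a)=\{s_1,\,s_2-\varphi(s_1)\}$. This symbol has boundary $\{s_2\}$ at $\fp$ and
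$-\{s_1\}$ at $\fc=(s_2-\varphi(s_1))$, in agreement with eq.~\ref{eq:homotopy}.
\end{example}

\begin{remark}[Imperfect base fields]
We never chose a coefficient field in $R$. This matters, because $M_\ast$ is defined
only on extensions of $k$, and $R$ may have no coefficient field containing $k$. For
example, let $\operatorname{char}k=p$, $c\in k\setminus k^p$ and
$x=(s_1^p-c,s_2)\in\mathbf A_k^2$. Then $c$ is a $p$-th power in $\kappa$. It is not
one in $R$, since otherwise the regular parameter $s_1^p-c$ would be one too. An
argument through Cohen's theorem needs a supplement at such points, whereas $\tau$ is
$k$-linear by construction.
\end{remark}

\end{document}
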